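\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}

\title{Optimal Stability Bounds for the Average Persistence Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected persistence landscape of $m$ random points is a topological
summary of the measure that generates them. Chazal, Fasy, Lecci, Michel,
Rinaldo and Wasserman proved that it is $m^{1/p}$-Lipschitz in the Wasserstein
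distance $W_p$. We find the best Lipschitz constant over general metric
spaces, for every $m$ and $p$. We then show that the bound can be made
independent of $m$, apart from one term that accounts for outliers. Under the
$(a,b,r_0)$-standard assumption we determine the modulus of continuity,
logarithms included, up to constant factors. We also obtain matching bounds for
the Gromov--Wasserstein distance. Our lower bounds cover every homological degree.
\end{abstract}

\section{Introduction}

When a point cloud is too large for its persistent homology to be computed, one
can draw many small samples from it and average their persistence landscapes
\citep{bubenik}. With samples of size $m$ from a measure $\mu$, this procedure
estimates the expected landscape $\Lambda_m(\mu)$. Its theoretical basis is the
main theorem of \citet[Theorem 5]{source}:
\begin{equation}\label{eq:old}
\Delta_m(\mu,\nu):=\|\Lambda_m(\mu)-\Lambda_m(\nu)\|_\infty
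\le m^{1/p}\,W_p(\mu,\nu).
\end{equation}
This guarantee deteriorates as $m$ grows, although a large $m$ is needed to see
the shape of the support. We ask how large $\Delta_m(\mu,\nu)$ can really be.

\textbf{Contribution and Related Work.}
With no assumption on the measures, we replace $m^{1/p}$ in \eqref{eq:old} by
\begin{equation}\label{eq:C}
C_{m,p}=\frac m2\,\big\|(1-u)^{m-2}\,(1+(m-2)u)\big\|_{L^q([0,1],du)},
\qquad \frac1p+\frac1q=1,
\end{equation}
and we prove that this constant is optimal for every $m\ge2$ and $p\geq 1$
(Theorem~\ref{thm:constant}). In particular, the order $m^{1/p}$ is necessary,
as \citet{source} suspected some dependence on $m$ to be.

We then show that, beyond a scale set by the mass that $\mu$ gives to balls,
$m$ matters only through the mass that $\nu$ places away from the support of
$\mu$ (Theorem~\ref{thm:free}). For two $(a,b)$-standard measures this gives
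\[
\sup_m\Delta_m(\mu,\nu)\le 6\,\big(W_p(\mu,\nu)^p/a\big)^{1/(p+b)},
\]
with optimal exponent. More generally, we find the order of the worst case
under an arbitrary lower bound on the mass of balls (Theorem~\ref{thm:v}).
For standard measures we also find its joint dependence on the Wasserstein
distance and the Hausdorff distance between the supports
(Theorem~\ref{thm:full}). This is the optimal form of Theorem 6 and
Corollary 7 of \citet{source}. Theorem~\ref{thm:GW} treats measures on
different spaces.

The law of the diagram of a sample of fixed size was introduced by
\citet{blumberg}, who proved Gromov--Prohorov stability with a constant
depending on $m$. \citet{gomez} bound the distance between two such laws by the
distance between the laws of the random distance matrices. \citet{cao} extend
the risk bounds of \citet{source} to other summaries, and \citet{bleher} bound
the number of samples needed to approximate the law of the distance matrix.
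We are not aware of earlier matching bounds for $\Delta_m$.

Several of our tools are classical. Applying H\"older's inequality to the
density of an order statistic goes back to \citet{plackett}, \citet{gumbel} and
\citet{hartley}. It is well known that a lower bound on the mass of balls lets
transport distances control the distance between supports
\citep{memoli,memoliwan}, and the exponent $p/(p+b)$ occurs in the $L^\infty$
estimate of \citet{bouchitte}. Logarithmic lower bounds were obtained from
coupon collecting, for homology inference, by \citet{balakrishnan}.

\textbf{Outline.}
Sections~\ref{sec:background} and~\ref{sec:samples} fix notation.
Section~\ref{sec:stability} states the stability theorems, and
Section~\ref{sec:risk} draws a consequence for estimation.
Section~\ref{sec:conclusion} lists what remains open. All proofs are in the
appendices.

\section{Background}\label{sec:background}

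\subsection{Geometric Complexes}
Let $S$ be a finite subset of a metric space $(\X,\rho)$. Balls $B(x,r)$ are
closed. A simplex $\tau\subset S$ enters the \emph{Vietoris--Rips} filtration
and the (intrinsic) \emph{\v Cech} filtration at the respective parameters
\begin{equation}\label{eq:values}
\tfrac12\max_{x,y\in\tau}\rho(x,y)
\qquad\text{and}\qquad
\tfrac12\min_{y\in S}\max_{x\in\tau}\rho(x,y).
\end{equation}
For $S\subset\R^d$, let $N_\alpha(S)$ consist of the simplices $\tau$ whose
smallest enclosing ball has radius $\rad(\tau)\le\alpha$. By the nerve theorem,
$N_\alpha(S)$, the union of balls $S^\alpha=\bigcup_{x\in S}B(x,\alpha)$ and the
\emph{$\alpha$-complex} have the same persistent homology \citep{edelsbrunner}.
We therefore use $N_\alpha$ in place of the $\alpha$-complex. We write
$\Filt_\alpha(S)$ for any of these three filtrations, the third being allowed
only in Euclidean space. There, all three satisfy
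\begin{equation}\label{eq:sandwich}
N_\alpha(S)\subset\Filt_\alpha(S)\subset N_{2\alpha}(S).
\end{equation}

\subsection{Persistence Diagrams}
Fix a degree $j\ge0$, and let $D_S$ be the persistence diagram of the reduced
homology $\tilde H_j(\Filt_\alpha(S))$ over a field. Write $d_b$ for the
bottleneck distance and $H$ for the Hausdorff distance. We use two forms of the
stability theorem \citep{cohen,cdo}. First, if the entry parameters of two
filtrations of a finite complex differ by at most $\varepsilon$, then their
diagrams are within $\varepsilon$ in $d_b$. Second,
$d_b(D_S,D_{S'})\le H(S,S')$ for compact $S,S'\subset\X$. (For infinite sets,
the $\alpha$-complex is replaced by $S^\alpha$.)

\begin{remark}
The factors $\frac12$ in \eqref{eq:values} are needed for the inequality
$d_b\le H$, on which the proof of \eqref{eq:old} rests. If they are omitted, as
in the definitions of \citet{source}, then \eqref{eq:old} and our bounds must
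be doubled for these two filtrations.
\end{remark}

\subsection{Persistence Landscapes}
For $k\ge1$ and $t\ge0$, the $k$th landscape of $S$ is
\[
\lambda_S(k,t)=\sup\Big\{s\in[0,t]:\
\operatorname{rank}\big(\tilde H_j(\Filt_{t-s}(S))\to\tilde H_j(\Filt_{t+s}(S))\big)\ge k\Big\},
\]
with $\sup\emptyset=0$. This agrees with the definition by tent functions
\citep{bubenik}. We fix $k$ and write $\lambda_S(t)$. This number depends only
on the filtration up to $2t$, and $0\le\lambda_S(t)\le\min\{t,\diam S\}$.
By \citet{bubenik},
\begin{equation}\label{eq:stab}
\|\lambda_S-\lambda_{S'}\|_\infty\le d_b(D_S,D_{S'})\le H(S,S').
\end{equation}

\section{The Multiple Samples Setting}\label{sec:samples}

Let $\mathcal P(\X)$ be the set of Borel probability measures $\mu$ on $\X$ with
compact support $\X_\mu$. We set $\Lambda_m(\mu)=\E\lambda_X$, where
$X=\{X_1,\dots,X_m\}$ is an i.i.d.\ sample from $\mu$. The mean of the
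landscapes of $n$ independent such samples is $\overline{\lambda_n^m}$.
Throughout, $m\ge2$ and $1\le p<\infty$, and $W_p(\mu,\nu)$ is the minimum of
$\|\rho\|_{L^p(\Pi)}$ over the couplings $\Pi$ of $\mu$ and $\nu$. Put
\[
v_\mu(r)=\inf_{x\in\X_\mu}\mu(B(x,r)).
\]
By compactness, $v_\mu(r)>0$ for all $r>0$. Given $a,b>0$ and $r_0\ge0$, we call
$\mu$ \emph{$(a,b,r_0)$-standard} if $v_\mu(r)\ge\min\{1,ar^b\}$ for all
$r>r_0$. If $r_0=0$ we call it \emph{$(a,b)$-standard}.

Unless otherwise stated, the results below hold for each of the three
filtrations and each degree $j$. Upper bounds hold for every $k$. Lower bounds
concern $k=1$, which is the case emphasized by \citet{source}.

\section{Stability of the Average Landscape}\label{sec:stability}

We begin with arbitrary measures. Let
$c_p=\frac12\|(1+s)e^{-s}\|_{L^q([0,\infty),ds)}$.

\begin{theorem}\label{thm:constant}
\begin{enumerate}
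\item[(i)] For all $\mu,\nu\in\mathcal P(\X)$,
\[
\Delta_m(\mu,\nu)\le C_{m,p}\,W_p(\mu,\nu).
\]
Moreover $C_{m,p}\le(m/2)^{1/p}$, and $C_{m,p}\sim c_p\,m^{1/p}$ as $m\to\infty$.
\item[(ii)] For every $m$ and $p$, no smaller constant is valid on all finite
metric spaces. This is so for both the Rips and the \v Cech filtration, already
for $j=0$ and $k=1$.
\item[(iii)] For the Rips filtration and any fixed $j\ge0$ and $k\ge1$, the best
constant is $(1+o(1))\,C_{m,p}$ as $m\to\infty$.
\item[(iv)] For $\X=\R$, $j=0$ and $k=1$, the best constant is at least
$\big(\frac12(2/q)^{1/q}-o(1)\big)m^{1/p}$, where $(2/q)^{1/q}=1$ if $p=1$.
\end{enumerate}
\end{theorem}

For example,
\[
C_{m,1}=\frac m2,\qquad
C_{m,2}=\frac m2\sqrt{\frac{5m-7}{(2m-3)(2m-1)}}\sim\frac{\sqrt{5m}}4 .
\]
No Lipschitz bound can thus be uniform in $m$. Nonlinear bounds can do much
better. In a large sample, a point that is transported far away usually has a
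neighbor that stays nearby and takes its place. The next theorem quantifies
this. It applies to every pair of measures, since its hypothesis holds for all
large $r$.

\begin{theorem}\label{thm:free}
Let $\mu,\nu\in\mathcal P(\X)$, and let $r>0$ satisfy
$W_p(\mu,\nu)^p\le r^p\,v_\mu(r)$. Then, with $Y_1,\dots,Y_m$ i.i.d.\ from $\nu$,
\[
\Delta_m(\mu,\nu)\le 6r+\E\max_{i\le m}\big(\rho(Y_i,\X_\mu)-2r\big)_+ .
\]
The last term vanishes if $\X_\nu\subset\X_\mu$, or if also
$W_p(\mu,\nu)^p\le r^p\,v_\nu(r)$. In particular, if both measures are
$(a,b,r_0)$-standard, then
\begin{equation}\label{eq:holder}
\sup_m\Delta_m(\mu,\nu)\le
6\max\Big\{r_0,\ \big(W_p(\mu,\nu)^p/a\big)^{1/(p+b)}\Big\}.
\end{equation}
\end{theorem}

The case $\X_\nu\subset\X_\mu$ includes subsampling, where $\nu$ is the
empirical measure of data drawn from $\mu$.

Together, the two theorems give the right order under a general lower bound on
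the mass of balls. For a nondecreasing $v:(0,\infty)\to[0,1]$ and $w>0$, define
\begin{equation}\label{eq:radii}
r^{(i)}=\inf\big\{r>0:\ r^p\,\max\{1/m,\,v(r)\}^{i}\ge w^p\big\},\qquad i=1,2.
\end{equation}

\begin{theorem}\label{thm:v}
If $v_\mu,v_\nu\ge v$ and $W_p(\mu,\nu)\le w$, then
$\Delta_m(\mu,\nu)\le6r^{(1)}$. Conversely, there are $c,m_0>0$, depending only
on $j$, with the following property. If $m\ge m_0$ and $v(r^{(1)}/3)\le c$, then
some such pair on $\R^{j+1}$ has $\Delta_m(\mu,\nu)\ge c\,r^{(1)}$.
\end{theorem}

Some restrictions are unavoidable in the converse: very small samples have no
homology in high degree, and $v>1/2$ allows only Dirac masses.

For standard measures, \citet[Corollary 7]{source} also take into account the
distance $h$ between the supports. They obtain a bound of order
\begin{equation}\label{eq:oldcor}
\min\big\{m^{1/p}w,\ r_0+h+(\log m/(am))^{1/b}\big\}.
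\end{equation}
The correct order is as follows.

\begin{theorem}\label{thm:full}
Let $a,b,w>0$, $r_0\ge0$ and $h\in[0,\infty]$. Define
\begin{gather*}
A=m^{1/p}w,\qquad \sigma=(am)^{-1/b},\qquad
L=\log^+\min\{m,(A/\sigma)^p\},\\
\eta=\min\big\{h,\ (w^p/a)^{1/(p+b)},\ a^{-1/b}\big\},\qquad
\Omega=\min\big\{A,\ r_0+\eta+\sigma(1+L)^{1/b}\big\}.
\end{gather*}
Any two $(a,b,r_0)$-standard measures with $W_p(\mu,\nu)\le w$ and
$H(\X_\mu,\X_\nu)\le h$ satisfy
\[
\Delta_m(\mu,\nu)\le C(b)\,\Omega .
\]
If $m\ge m_0(b,j)$, then some such pair on $\R^{j+1}$ satisfies
$\Delta_m(\mu,\nu)\ge c(b,p,j)\,\Omega$, where $c(b,p,j)>0$.
\end{theorem}

Take $r_0=0$. Letting $m\to\infty$ with $h=\infty$ and $w\le a^{-1/b}$ shows
that \eqref{eq:holder} is optimal up to a constant. By comparison,
\eqref{eq:oldcor} and the known estimate on the supports give a bound uniform in
$m$ only with an extra factor $\log(1/w)^{1/(p+b)}$. The gain persists for equal
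supports. When $h=0$ and $A=\sigma(\log m)^{1/b}$, the bound \eqref{eq:oldcor}
is $\sigma(\log m)^{1/b}$, whereas $\Omega$ has order $\sigma(\log\log m)^{1/b}$.

Finally, let $\mu$ and $\nu$ live on different spaces $(\X,\rho)$ and
$(\X',\rho')$, and consider the Rips or \v Cech filtration. Two distances go by
the name Gromov--Wasserstein. That of \citet{sturm} is the infimum of $W_p$ over
isometric embeddings in a common space, and Theorem~\ref{thm:constant}(i) passes
to it by taking this infimum. That of \citet{memoli} is
\[
GW_p(\mu,\nu)=\tfrac12\min_\Pi\|\Gamma\|_{L^p(\Pi\otimes\Pi)},\qquad
\Gamma\big((x,y),(x',y')\big)=|\rho(x,x')-\rho'(y,y')|,
\]
and it leads to different exponents.

\begin{theorem}\label{thm:GW}
If $v_\mu,v_\nu\ge v$ and $2\,GW_p(\mu,\nu)\le w$, then
$\Delta_m(\mu,\nu)\le9r^{(2)}$ for the Rips and \v Cech filtrations.
Conversely, if $m\ge m_0(j)$ and $v(r^{(2)}/9)\le1/(2j+3)$, then some such pair
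has $\Delta_m(\mu,\nu)\ge r^{(2)}/144$ for the Rips filtration.
\end{theorem}

The choice $v=0$ shows that the best Lipschitz constant for $GW_p$ has order
$m^{2/p}$. The Gromov--Wasserstein version of \eqref{eq:old} mentioned by
\citet{source} must therefore be read with Sturm's distance. For
$(a,b)$-standard measures, the optimal H\"older exponent, uniformly in $m$, is
$p/(p+2b)$.

\begin{remark}
Each upper bound is proved by bounding $\E\,d_b(D_X,D_Y)$ for coupled samples.
It therefore also bounds the first Wasserstein distance between the laws of the
diagrams, and applies to any summary that is $1$-Lipschitz for $d_b$.
\end{remark}

\section{Risk Analysis}\label{sec:risk}

\citet[Theorem 8]{source} bound the bias of $\overline{\lambda_n^m}$, as an
estimator of $\lambda_{\X_\mu}$, by a quantity of order
$r_0+(\log m/(am))^{1/b}$. Theorem~\ref{thm:full} shows that this cannot be
improved, however many samples are averaged.

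\begin{corollary}\label{cor:risk}
Let $m\ge m_0(b,j)$ and $n\ge1$. Up to constants depending only on $b$ and $j$,
\[
\sup_\mu\ \E\big\|\overline{\lambda_n^m}-\lambda_{\X_\mu}\big\|_\infty
\ \asymp\ r_0+\Big(\frac{\log m}{am}\Big)^{1/b},
\]
where $\mu$ ranges over the $(a,b,r_0)$-standard measures on $\R^{j+1}$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have found the best constant in the Wasserstein stability theorem for average
landscapes, and the order of the modulus of continuity when the mass of balls is
bounded below. Two questions about constants remain open. The first is the exact
constant for a prescribed degree $j\ge1$ and finite $m$, which we know only
asymptotically and only for the Rips filtration. The second is the exact
constant when $\X$ is required to be Euclidean, as it is for the
$\alpha$-complex. For $j=0$ and $p=2$, Theorem~\ref{thm:constant} places it
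asymptotically between $0.5\sqrt m$ and $0.56\sqrt m$.

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Technical Results}

Given a coupling $\Pi$ of $\mu$ and $\nu$, let $(X_i,Y_i)_{i\le m}$ be i.i.d.\
from $\Pi$. Write $X=\{X_i\}$, $Y=\{Y_i\}$ and
\[
Z_i=\rho(X_i,Y_i),\qquad M=\max_i\rho(Y_i,\X_\mu).
\]
Let $Z_{(1)}\ge Z_{(2)}$ be the two largest of the $Z_i$.

\begin{lemma}\label{lem:two}
$d_b(D_X,D_Y)\le\frac12(Z_{(1)}+Z_{(2)})$.
\end{lemma}
\begin{proof}
Pull both filtrations back to the full simplex on $\{1,\dots,m\}$. This only
duplicates vertices, so it does not change the diagrams. It suffices to compare
entry parameters. We have $|\rho(X_i,X_l)-\rho(Y_i,Y_l)|\le Z_i+Z_l$ for
$i\ne l$, and the left side vanishes for $i=l$. By \eqref{eq:values}, this
settles the Rips and \v Cech cases.

In $\R^d$, the function $\rad((x_i))=\min_c\max_i|x_i-c|$ is a seminorm on
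tuples. So it suffices to bound $\rad((e_i)_{i\le m})$, where $e_i=X_i-Y_i$.
Relabel so that $|e_1|\ge|e_2|\ge\cdots$. We may assume $e_1\neq0$. The point
$c=\frac{|e_1|-|e_2|}{2|e_1|}e_1$ is then within $\frac12(|e_1|+|e_2|)$ of
every $e_i$.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $R,r>0$ and $u,v\in(0,1]$. Suppose that $\nu(B(x,R))\ge u$ for all
$x\in\X_\mu$, and that $v_\mu(r)\ge v$. Then
\[
\E H(X,Y)\le R+\E(M+r-R)_+
+m\big[(1-u)^{m-1}+(1-v)^{m-1}\big]\,\E(Z_1-R)_+ .
\]
\end{lemma}
\begin{proof}
Let $E_i$ be the event that no $Y_l$ with $l\ne i$ lies in $B(X_i,R)$. Let
$E_i'$ be the event that no $X_l$ with $l\ne i$ lies in
$B(Y_i,\rho(Y_i,\X_\mu)+r)$. The latter ball contains a ball of radius $r$
centered in $\X_\mu$. Hence, given $(X_i,Y_i)$, the two events have
probabilities at most $(1-u)^{m-1}$ and $(1-v)^{m-1}$. Since $\rho(X_i,Y)$ and
$\rho(Y_i,X)$ never exceed $Z_i$,
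\[
\rho(X_i,Y)\le R+(Z_i-R)_+\mathbf 1_{E_i},\qquad
\rho(Y_i,X)\le\max\{R,M+r\}+(Z_i-R)_+\mathbf 1_{E_i'} .
\]
Thus
$H(X,Y)\le\max\{R,M+r\}+\sum_i(Z_i-R)_+(\mathbf 1_{E_i}+\mathbf 1_{E_i'})$.
Take expectations.
\end{proof}

\begin{lemma}\label{lem:free}
Let $s\ge0$, $r>0$ and $v>0$, and suppose that $\E(Z_1-s)_+^p\le r^pv$.
\begin{enumerate}
\item[(a)] If $v_\mu(r)\ge v$, then $\E H(X,Y)\le s+6r+\E(M-s-2r)_+$.
\item[(b)] If $v_\nu(r)\ge v$, then $\rho(y,\X_\mu)\le s+2r$ for all $y\in\X_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $R=s+3r$. Markov's inequality gives $\Prob(Z_1>s+2r)\le v/2$. So, for
$x\in\X_\mu$,
\[
\nu(B(x,R))\ge\Prob\big(X_1\in B(x,r),\ Z_1\le s+2r\big)\ge v/2 .
\]
Also $\E(Z_1-R)_+\le r^{1-p}\,\E(Z_1-s)_+^p\le rv$. Apply
Lemma~\ref{lem:replace} with $u=v/2$. Since $m\xi(1-\xi)^{m-1}\le1$ for
$\xi\in[0,1]$, the last term there is at most $(2/v+1/v)\,rv=3r$.

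(b) If $\rho(y,\X_\mu)>s+2r$, then $Z_1-s>r$ on the event $\{Y_1\in B(y,r)\}$.
This event has probability at least $v$, which contradicts the hypothesis.
\end{proof}

The next estimate is known \citep{cglm,source}. We include the proof to record
that its constant does not depend on $a$.

\begin{lemma}\label{lem:cover}
If $\mu$ is $(a,b,r_0)$-standard and $\sigma=(am)^{-1/b}$, then
$\E H(X,\X_\mu)\le3r_0+C(b)\,\sigma(\log m)^{1/b}$.
\end{lemma}
\begin{proof}
Let $r>r_0$ and $y=(r/\sigma)^b$. If $ar^b>1$, then $H(X,\X_\mu)\le r$.
Otherwise, take a maximal subset of $\X_\mu$ with pairwise distances greater
than $2r$. It has at most $1/(ar^b)=m/y$ points. If $X$ meets the ball of radius
$r$ around each of them, then $H(X,\X_\mu)\le3r$. Hence
$\Prob(H(X,\X_\mu)>3r)\le(m/y)e^{-y}$, which is at most $e^{-y/2}$ once
$y\ge2\log m$. Integrating in $r$ gives
\[
\E H(X,\X_\mu)\le3r_0+3\sigma(2\log m)^{1/b}
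+3\sigma\int_0^\infty e^{-x^b/2}\,dx.\qedhere
\]
\end{proof}

For the lower bounds we need sets whose first landscape detects the absence of
any one of $K$ marked points. In the next two lemmas, $k=1$.

\begin{lemma}\label{lem:sets}
There are $n_0\geq1$, $t_0,\gamma>0$ and $\ell\ge0$, depending only on $j$ and
the filtration, with the following property. For every $K\ge1$ there are
disjoint finite sets $F$ and $O=\{o_1,\dots,o_K\}$ in $\R^{j+1}$, and distinct
points $f_1,\dots,f_K\in F$, such that $|F|\le n_0K$, $\diam(F\cup O)\le K$,
$|o_i-f_i|\le1$, and
\[
\lambda_{F\cup O'}(t_0)=\ell+\gamma\,\mathbf 1_{\{O'\ne O\}}
\qquad\text{for all }O'\subset O .
\]
\end{lemma}
\begin{proof}
For $j=0$, take $F=\{0,\dots,K\}$, $f_i=i$ and $o_i=i-\frac12$. The complex
becomes connected at $\frac14$ if $O'=O$, and at $\frac12$ otherwise. So
$t_0=\gamma=\frac14$ and $\ell=0$ work.

Let $j\ge1$ and $\varepsilon=1/16$. Choose a finite $\varepsilon$-dense subset
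$G_0$ of the unit sphere of $\R^{j+1}$, and a finite $\varepsilon$-dense subset
$G_1\supset G_0$ of the unit ball. For $\varepsilon\le\beta<1$, the set
$G_0^\beta$ contains the sphere and misses the origin. So
$H_j(G_0^\varepsilon)\to H_j(G_0^\beta)$ is nonzero. By \eqref{eq:sandwich}, so
is $H_j(\Filt_{1/16}(G_0))\to H_j(\Filt_{7/16}(G_0))$. Therefore
$\lambda_{G_0}(\frac14)\ge\frac3{16}$.

On the other hand, $G_1^\beta\subset B(0,1+\beta)\subset G_1^{\beta+\varepsilon}$
for all $\beta\geq0$. By \eqref{eq:sandwich}, the map
$H_j(\Filt_\alpha(G_1))\to H_j(\Filt_{2\alpha+\varepsilon}(G_1))$ vanishes for
all $\alpha\geq0$. Therefore
$\lambda_{G_1}(\frac14)\le\frac13(\frac14+\varepsilon)<\frac3{16}$.

Pass from $G_0$ to $G_1$ by adding one point at a time. At some step we find a
set $G$ and a point $o\notin G$ with
$\lambda_G(\frac14)>\lambda_{G\cup\{o\}}(\frac14)$. Fix a unit vector $e$. Let
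$F=\bigcup_{i=1}^K(G+10ie)$ and $o_i=o+10ie$, and choose $f_i\in G+10ie$. For
$\alpha\le\frac12$, the complex of $F\cup O'$ is the disjoint union of the
complexes of its $K$ parts. Its first landscape at $\frac14$ is thus the maximum
of theirs. This equals $\lambda_{G\cup\{o\}}(\frac14)$ if $O'=O$, and
$\lambda_G(\frac14)$ otherwise. Finally, scale everything by $1/10$.
\end{proof}

For $r>0$ and $0\le\theta\le1/(2n_0K)$, let $\mu_\theta$ be the image under
$x\mapsto rx$ of the probability measure
\begin{equation}\label{eq:mutheta}
\frac1{|F|}\sum_{f\in F}\delta_f+\theta\sum_{i=1}^K(\delta_{o_i}-\delta_{f_i}).
\end{equation}
Its support has diameter at most $Kr$, and each point of $rF$ has mass at least
$1/(2n_0K)$.

\begin{lemma}\label{lem:pair}
Suppose that $m\ge m_0(j)$, $K\le\sqrt m$, and
\[
0\le\theta\le\frac{1+\log K}{2m},\qquad
\frac{3+\log K}m\le\theta'\le\frac1{2n_0K}.
\]
Then $W_p(\mu_\theta,\mu_{\theta'})^p\le K\theta'r^p$ and
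$\Delta_m(\mu_\theta,\mu_{\theta'})\ge\gamma r/10$.
\end{lemma}
\begin{proof}
By scaling we may take $r=1$. Moving mass $\theta'-\theta$ from each $f_i$ to
$o_i$ gives the first claim.

Let $N$ be the number of points of $O$ that the sample misses. Under
$\mu_{\theta'}$,
\[
\Prob(N>0)\le Ke^{-m\theta'}\le e^{-3}<1/20 .
\]
Under $\mu_\theta$, we have $\E N=K(1-\theta)^m\ge Ke^{-2m\theta}\ge1/e$. Also
$\E N^2\le\E N+(\E N)^2$, because $1-2\theta\le(1-\theta)^2$. By the
Cauchy--Schwarz inequality,
\[
\Prob(N>0)\ge\frac{\E N}{1+\E N}\ge\frac1{1+e}>\frac14 .
\]
Under either measure, the sample contains $F$ except with probability at most
$\varepsilon_m=n_0\sqrt m\,e^{-\sqrt m/(2n_0)}$. When it contains $F$, its
landscape at $t_0$ equals $\ell+\gamma\mathbf 1_{\{N>0\}}$. Both of these
quantities always lie in $[0,t_0]$. Hence
$\Delta_m\ge\gamma/5-2t_0\varepsilon_m$, which is at least $\gamma/10$ for large $m$.
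\end{proof}

\section{Main Proofs}

\paragraph{Proof of Theorem~\ref{thm:constant}.}
Let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$, and let
$U_{(1)}\le U_{(2)}$ be the two smallest. Their densities are $m(1-u)^{m-1}$ and
$m(m-1)u(1-u)^{m-2}$. The mean of these densities is
\[
\kappa_m(u)=\tfrac m2(1-u)^{m-2}(1+(m-2)u),
\qquad\text{so that}\quad C_{m,p}=\|\kappa_m\|_q .
\]

(i) Take an optimal coupling. Choose a nonincreasing function $z$ such that
$z(U_1)$ has the law of $Z_1$. By \eqref{eq:stab}, Lemma~\ref{lem:two} and
H\"older's inequality,
\[
\Delta_m(\mu,\nu)\le\tfrac12\E\big[z(U_{(1)})+z(U_{(2)})\big]
=\int_0^1\kappa_mz\le\|\kappa_m\|_q\|z\|_p=C_{m,p}W_p(\mu,\nu).
\]
Since $\int\kappa_m=1$ and $0\le\kappa_m\le\kappa_m(0)=m/2$, we get
$C_{m,p}\le(m/2)^{1/p}$, with equality for $p=1$. The function
$\kappa_m(s/m)/m$ tends to $\frac12(1+s)e^{-s}$. For $m\ge4$ it is bounded on
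$[0,m]$ by $\frac12(1+s)e^{-s/2}$. Dominated convergence gives
$C_{m,p}\sim c_pm^{1/p}$.

(ii) We build a space in which the last edge needed to connect a sample joins
its two most displaced points. On $\{1,\dots,n\}$ put
\[
\rho(i,l)=10+\frac1n\Big(n-i+\frac l{n+1}\Big),\qquad i<l .
\]
These values are distinct and lie in $(10,11)$, so $\rho$ is a metric. Let $I$
be a subset with at least two elements, the smallest two being $i_1<i_2$. Then
$\{i_1,i_2\}$ is the shortest edge of $I$ at $i_1$, and it is longer than every
edge of $I\setminus\{i_1\}$. So the Rips complex of $I$ becomes connected
exactly at $\rho(i_1,i_2)/2$. The \v Cech complex has the same components. For
both filtrations, therefore,
\begin{equation}\label{eq:top}
\lambda_I(5)=\tfrac12\rho(i_1,i_2)-5 .
\end{equation}

Let $z>0$ be continuous on $[0,1]$, and put $z_i=z(i/n)$. Attach a new point
$i'$ to each $i$ by a pendant edge of length $\delta z_i$. Thus
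$\rho(i',l')=\rho(i,l)+\delta(z_i+z_l)$ for $i\ne l$. For small $\delta>0$,
depending on $n$ and $z$, these distances lie in $(10,11)$ and are ordered like
the $\rho(i,l)$. Then \eqref{eq:top} also holds for $I'=\{i':i\in I\}$, with
$i_1',i_2'$ in place of $i_1,i_2$, and so
\begin{equation}\label{eq:diff}
\lambda_{I'}(5)-\lambda_I(5)=\tfrac\delta2(z_{i_1}+z_{i_2}).
\end{equation}
Let $\mu$ be uniform on the points $i$, and $\nu$ uniform on the points $i'$.
Then $W_p(\mu,\nu)/\delta\le(\frac1n\sum z_i^p)^{1/p}$, which tends to $\|z\|_p$
as $n\to\infty$. Generate both samples from the indices $\lceil nU_l\rceil$.
Almost surely these are distinct for large $n$. By \eqref{eq:diff} and bounded
convergence,
\[
\liminf_{n\to\infty}\Delta_m(\mu,\nu)/\delta\ge\int_0^1\kappa_mz .
\]
Any valid constant is thus at least $\int\kappa_mz/\|z\|_p$. The supremum of
this ratio over positive continuous $z$ is $\|\kappa_m\|_q$.

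(iii) By (ii), we may assume $(j,k)\ne(0,1)$. Before attaching the points $i'$,
add two kinds of auxiliary points to $\{1,\dots,n\}$. First add $k-1$ points at
distance $12$ from each other and from all $i$. Then add $j$ pairs of
\emph{poles}, each pole being at distance $12$ from its partner and at distance
$6$ from all other points. All distances lie in $[6,12]$, so this is a metric.

Consider $I$ together with all auxiliary points, and let $4\le\alpha<6$. The
Rips complex of this set is the $j$-fold suspension of the disjoint union of the
Rips complex of $I$ and $k-1$ isolated points. For $0\le s<1$, the map on
$\tilde H_j$ from $5-s$ to $5+s$ therefore has rank at least $k$ exactly when
the complex of $I$ is disconnected at $5+s$. The same holds for $I'$ when
$\delta$ is small. So \eqref{eq:diff} holds for the $k$th landscapes, in degree
$j$, of the enlarged sets.

Let $\zeta>0$ be a bounded continuous function in $L^p[0,\infty)$, and put
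$z_i=\zeta(mi/(2n))$. Define $\mu$ and $\nu$ from a uniform variable $U$ as
follows. If $U\le\frac12$, choose $i$ and $i'$ respectively, where
$i=\lceil2nU\rceil$. Otherwise choose the same uniformly random auxiliary point
for both. Let $\varepsilon_m$ be the probability that the sample misses an
auxiliary point or that $U_{(2)}>\frac12$. It does not depend on $n$, and it
tends to $0$ as $m\to\infty$. By \eqref{eq:stab}, the two landscapes always
differ by at most $\delta\|\zeta\|_\infty$. Letting $n\to\infty$ as before, we
find that any valid constant is at least
\[
\frac{m^{1/p}}{\|\zeta\|_p}
\Big(\int_0^1\kappa_m(u)\zeta(mu)\,du-2\varepsilon_m\|\zeta\|_\infty\Big).
\]
As $m\to\infty$, the bracket tends to $\frac12\int_0^\infty(1+s)e^{-s}\zeta(s)\,ds$.
Taking the supremum over $\zeta$ gives the lower bound $(c_p-o(1))m^{1/p}$.

(iv) Let $\zeta$ be as in (iii) and also nonincreasing, and let
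$\delta\zeta(0)\le\frac12$. With a fair random sign independent of $U$, let
$\mu$ and $\nu$ be the laws of $\pm(2+U)$ and $\pm(2+U-\delta\zeta(mU))$. Then
$W_p(\mu,\nu)\le\delta m^{-1/p}\|\zeta\|_p$. If only one sign occurs in the
sample, both landscapes vanish at $\frac32$. Otherwise each landscape at
$\frac32$ equals half the central gap minus $\frac32$. Their difference is then
$\frac\delta2[\zeta(mU_+)+\zeta(mU_-)]$, where $U_\pm$ is the smallest $U_l$
with the given sign. Each $mU_\pm$ converges in law to an exponential variable
of mean $2$. The expected difference thus tends to
$\frac\delta2\int_0^\infty e^{-s/2}\zeta(s)\,ds$. Optimize over $\zeta$, using
$\|e^{-s/2}\|_q=(2/q)^{1/q}$. \qed

\paragraph{Proof of Theorem~\ref{thm:free}.}
Take an optimal coupling. The first inequality follows from \eqref{eq:stab} and
Lemma~\ref{lem:free}(a), with $s=0$ and $v=v_\mu(r)$. If
$W_p(\mu,\nu)^p\le r^pv_\nu(r)$, the last term vanishes by
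Lemma~\ref{lem:free}(b).

For \eqref{eq:holder}, let $r$ exceed the maximum appearing there. If
$ar^b\le1$, then $W_p(\mu,\nu)^p\le ar^{p+b}\le r^p\min\{v_\mu(r),v_\nu(r)\}$,
so $\Delta_m\le6r$. If $ar^b>1$, both supports have diameter at most $r$, so
$\Delta_m\le r$. \qed

\paragraph{Proof of Theorem~\ref{thm:v}.}
If $r>r^{(1)}$, then $m^{1/p}w\le r$ or $w^p\le r^pv(r)$. In the first case
Theorem~\ref{thm:constant} gives $\Delta_m\le r$. In the second case
Theorem~\ref{thm:free} gives $\Delta_m\le6r$.

For the converse, apply Lemma~\ref{lem:pair} with $K=1$, $r=r^{(1)}/3$,
$\theta=0$ and $\theta'=\max\{3/m,v(r)\}$. For suitable $c$ and $m_0$ we have
$\theta'\le1/(2n_0)$. Since $r\le m^{1/p}w/3$ and $r<r^{(1)}$, we have
$\theta'r^p\le w^p$. Both measures have support of diameter at most $r$, and all
their atoms have mass at least $v(r)$. Hence $v_{\mu_\theta},v_{\mu_{\theta'}}\ge v$.
\qed

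\paragraph{Proof of Theorem~\ref{thm:full}.}
\emph{Upper bound.} Theorem~\ref{thm:constant} gives $\Delta_m\le A$. Both
supports have diameter at most $\max\{r_0,a^{-1/b}\}$, which settles the case
$\eta=a^{-1/b}$. In the remaining cases we claim that
\[
h_0:=H(\X_\mu,\X_\nu)\le2(r_0+\eta).
\]
This is clear if $\eta=h$. If $\eta=(w^p/a)^{1/(p+b)}<a^{-1/b}$, apply
Lemma~\ref{lem:free}(b) in both directions, with $s=0$, $v=a\eta^b$ and any
$r>r_0+\eta$.

If $(A/\sigma)^p\ge m$, then $L=\log m$. The bound then follows from
Lemma~\ref{lem:cover}, since $H(X,Y)\le H(X,\X_\mu)+h_0+H(Y,\X_\nu)$.

Otherwise $(A/\sigma)^p\le e^L$. Put $r=r_0+\sigma(2+2L)^{1/b}$ and $R=h_0+r$.
Apply Lemma~\ref{lem:replace} to an optimal coupling, with
$u=v=\min\{1,ar^b\}$. We have $M+r\le R$, and
\[
(1-v)^{m-1}\le e^{-mar^b/2}\le e^{-1-L},\qquad
m\,\E(Z_1-R)_+\le mw^pr^{1-p}=r(A/r)^p\le re^{L}.
\]
Hence $\Delta_m\le\E H(X,Y)\le h_0+2r$, as required.

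\emph{Lower bound.} We have
\[
\Omega\le\min\{A,r_0\}+\min\{A,\eta\}+\min\{A,\sigma(1+L)^{1/b}\}.
\]
For each nonzero term, it suffices to find a pair $\mu_\theta,\mu_{\theta'}$ as
in Lemma~\ref{lem:pair} that satisfies the hypotheses of the theorem, with $r$
at least a constant multiple of that term.

\emph{First term.} Take $K=1$, $\theta=1/(2m)$, $\theta'=3/m$ and
$r=\min\{A/3,r_0\}$. The supports coincide and have diameter at most $r_0$, so
both measures are standard. Also $\theta'r^p\le w^p$.

\emph{Second term.} Take $K=1$, $\theta=0$, $r=\min\{A/3,(2n_0)^{-1/b}\eta\}$
and $\theta'=\max\{3/m,ar^b\}$. For large $m$, the definition of $\eta$ gives
$\theta'\le1/(2n_0)$ and $\theta'r^p\le w^p$. The supports are within Hausdorff
distance $r\le h$. They have diameter at most $r$, and all atoms have mass at
least $ar^b$. So both measures are standard.

\emph{Third term.} Take
\[
K=\lfloor e^{L/(b+4)}\rfloor,\quad
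\theta=\frac{1+\log K}{2m},\quad
\theta'=\frac{3+\log K}m,\quad
r=\min\Big\{\Big(\frac\theta a\Big)^{1/b},\ \frac A{3K^{2/p}}\Big\}.
\]
Since $K\le m^{1/(b+4)}$, we have $2n_0K^{b+1}\theta'\le1$ for $m\ge m_0(b,j)$.
So Lemma~\ref{lem:pair} applies. The supports coincide, and
$K\theta'r^p\le3K^2r^p/m\le w^p$.

To check that the measures are standard, consider a ball of radius $R$ centered
in the support. If $R<r$, its mass is at least $\theta\ge aR^b$. If
$r\le R<Kr$, it contains a point of $rF$, so its mass is at least
$1/(2n_0K)\ge K^b\theta\ge aR^b$. If $R\ge Kr$, its mass is $1$.

It remains to bound $r$ from below. We have
$1+\log K\ge\max\{1,L/(b+4)\}\ge(1+L)/(b+5)$, so
$(\theta/a)^{1/b}\ge c(b)\,\sigma(1+L)^{1/b}$. Put $x=A/\sigma$. If $x\le1$,
then $K=1$ and $A/K^{2/p}=A$. If $x>1$, then $L\le p\log x$ and
$K^{2/p}\le\sqrt x$, so
\[
A/K^{2/p}\ge\sigma\sqrt x\ge c(b,p)\,\sigma(1+p\log x)^{1/b}
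\ge c(b,p)\,\sigma(1+L)^{1/b}.
\]
In both cases $r\ge c'(b,p)\min\{A,\sigma(1+L)^{1/b}\}$. \qed

\paragraph{Proof of Theorem~\ref{thm:GW}.}
\emph{Upper bound.} Choose a coupling $\Pi$ with
$\|\Gamma\|_{L^p(\Pi\otimes\Pi)}\le w$, and let $r>r^{(2)}$. Suppose first that
$m^{2/p}w\le r$. Comparing entry parameters as in Lemma~\ref{lem:two} gives
\[
\Delta_m\le\tfrac12\,\E\max_{i<l}\Gamma\big((X_i,Y_i),(X_l,Y_l)\big)
\le\tfrac12\tbinom m2^{1/p}w\le r .
\]

Otherwise $w^p\le r^pv^2$, where $v=v(r)>0$. We place both supports in one
metric space and apply Lemma~\ref{lem:free}. For $x\in\X_\mu$, let $\Pi_x$ be
$\Pi$ conditioned on $B(x,r)\times\X_\nu$, so that $\Pi_x\le\Pi/v$. For
$(x,y)\in\X_\mu\times\X_\nu$, put
\[
g(x,y)=\int\rho'(y,\tilde y)\,d\Pi_x(\tilde x,\tilde y).
\]
The triangle inequality gives
\[
\Gamma\big((x,y),(x',y')\big)\le
\Gamma\big((\tilde x,\tilde y),(\tilde x',\tilde y')\big)
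+\rho(x,\tilde x)+\rho(x',\tilde x')+\rho'(y,\tilde y)+\rho'(y',\tilde y').
\]
Integrate this against $\Pi_x\otimes\Pi_{x'}$. By Jensen's inequality, the first
term on the right contributes at most $(w^p/v^2)^{1/p}\le r$. Hence
\begin{equation}\label{eq:glue}
|\rho(x,x')-\rho'(y,y')|\le3r+g(x,y)+g(x',y').
\end{equation}
We now adapt the usual gluing along a correspondence
\citep[Section 7.3]{burago}. On the disjoint union of $\X_\mu$ and $\X_\nu$,
extend $\rho$ and $\rho'$ by
\[
d(x,y)=\inf_{(x',y')\in\X_\mu\times\X_\nu}
\big\{\rho(x,x')+g(x',y')+\tfrac32r+\rho'(y',y)\big\}.
\]
This function is positive and $1$-Lipschitz in each variable. By
\eqref{eq:glue}, it satisfies $d(x_1,y)+d(x_2,y)\ge\rho(x_1,x_2)$ and
$d(x,y_1)+d(x,y_2)\ge\rho'(y_1,y_2)$. So the extension is a metric.

For $\tilde x\in B(x,r)$ we have
$\rho'(y,\tilde y)\le r+\Gamma((x,y),(\tilde x,\tilde y))$. Therefore
\[
d(x,y)\le\tfrac32r+g(x,y)\le\tfrac52r+\int\Gamma\big((x,y),\cdot\big)\,d\Pi_x .
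\]
Jensen's inequality and $\Pi_x\le\Pi/v$ now give
$\int(d-\frac52r)_+^p\,d\Pi\le w^p/v\le r^pv$. Both parts of
Lemma~\ref{lem:free} apply with $s=\frac52r$, so $\E H(X,Y)\le\frac{17}2r$ in
the metric $d$. The Rips and \v Cech filtrations do not depend on the ambient
space. Hence $\Delta_m\le9r$.

\emph{Lower bound.} Put $r=r^{(2)}/9$ and $\theta=\max\{3/m,v(r)\}$. Since
$r\le m^{2/p}w/9$ and $r<r^{(2)}$, we have $r^p\theta^2\le w^p$. For large $m$
we also have $\theta\le1/(2j+3)$.

Take three points $o,x,x'$ and $j$ pairs of poles. Give mass $\theta$ to each of
$x$ and $x'$, and share the remaining mass equally among the other points. In
the first metric, the pairs $\{o,x'\}$ and $\{x,x'\}$ and the $j$ pairs of poles
have length $r$, and all other pairs have length $r/2$. The second metric
differs only in that $\{x,x'\}$ has length $r/2$. Both spaces have diameter $r$
and atoms of mass at least $v(r)$, so $v_\mu,v_\nu\ge v$. The identity coupling
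gives $(2\,GW_p)^p\le2\theta^2(r/2)^p\le w^p$.

Use the same sample in both spaces, and evaluate the landscapes at $3r/8$. They
agree unless the sample contains both $x$ and $x'$. If it does, the second
complex at $3r/8$ is a cone with apex $x$, so its landscape vanishes there. If
the sample contains all $2j+3$ points, then for $r/4\le\alpha<r/2$ the first
complex is the $j$-fold suspension of an edge together with an isolated point.
Its landscape then equals $r/8$. This last event has probability at least
$1-2e^{-3}-(2j+1)e^{-m/(2j+3)}$, which exceeds $\frac12$ for large $m$. Thus
$\Delta_m\ge r/16$. \qed

\paragraph{Proof of Corollary~\ref{cor:risk}.}
By Jensen's inequality, the triangle inequality and \eqref{eq:stab},
\[
\|\Lambda_m(\mu)-\lambda_{\X_\mu}\|_\infty
\le\E\big\|\overline{\lambda_n^m}-\lambda_{\X_\mu}\big\|_\infty
\le\E H(X,\X_\mu).
\]
Lemma~\ref{lem:cover} gives the upper bound. For the lower bound, apply
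Theorem~\ref{thm:full} with $p=1$, $h=0$, and $w$ so large that
$\Omega=r_0+\sigma(1+\log m)^{1/b}$. The two measures it provides have the same
support, and their average landscapes are at least $c\,\Omega$ apart. So one of
these average landscapes is at least $c\,\Omega/2$ away from the landscape of
the common support. \qed

\end{document}
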